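\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof }}{\qed}
\newcommand{\val}{{\rm val}}
\newcommand{\GOAL}{{\rm GOAL}}
\newcommand{\FAIL}{{\rm FAIL}}
\newcommand{\NC}{{\rm NC}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Solving simple stochastic games of bounded treewidth in parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fearnley and Schewe showed that parity games of bounded treewidth can be solved in $\NC^2$. For the more general mean payoff games and simple stochastic games, the best bound on such graphs has been the polynomial time bound recently obtained for all graphs. In this paper, we determine the parallel complexity of these games. The values of a simple stochastic game with $n$ positions and bounded treewidth can be approximated in $\NC^2$ to any inverse polynomial relative error, and computed exactly in $\NC^2$ if there are $O(\log n)$ coin toss positions. In general, exact solution is P-hard, already for acyclic one-player games of pathwidth five and for deterministic mean payoff games of pathwidth four. Our algorithm also shows that every language with a public coin proof system whose verifier is a two-way finite automaton is in NL. The previous upper bound was P. The algorithm rounds the gaps between values, and its analysis charges all errors to the coin tosses, using a convergence bound of Ibsen-Jensen and Miltersen.
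\end{abstract}

\section{Introduction}

A {\em simple stochastic game} \cite{Condon92} is played by two players, Max and Min, who move a pebble on a finite directed multigraph $G$. The vertices are called {\em positions}. Two of them, GOAL and FAIL, are terminals. Every other position has two successors and is a {\em Max position}, a {\em Min position} or a {\em coin toss position}. At the first two kinds the owner chooses the successor, and at the third a fair coin does. Max wins if the pebble reaches GOAL, and otherwise Min wins. Throughout, $n$ is the number of positions and $r$ the number of coin toss positions. Adding a dummy position if necessary, we assume $r\geq 1$.

The {\em value} $\val(G)_k$ is the probability that Max wins from position $k$ under optimal play. Both players have optimal strategies that are {\em positional}, that is, that fix one successor at each of their positions \cite{LL,Condon92}. We use three standard consequences.
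\begin{itemize}
\item[(V1)] The value of a Max, Min or coin toss position is, respectively, the maximum, minimum or average of the values of its successors.
\item[(V2)] There are at most $r+2$ distinct values. Indeed, optimal positional play leads deterministically to a terminal, to a coin toss position, or around a cycle forever.
\item[(V3)] A non-zero value is at least $2^{-r}$. Indeed, optimal positional play follows some simple path to GOAL with at least this probability.
\end{itemize}

A {\em tree decomposition} of $G$ is a tree whose nodes are sets of positions, called {\em bags}, such that both ends of each arc lie in a common bag and the bags containing any given position form a non-empty subtree. Its {\em width} is the largest size of a bag minus one. The {\em treewidth} of $G$ is the least width of such a decomposition. The {\em pathwidth} is the least width when the tree must be a path.

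Parity games reduce to mean payoff games, and these reduce to simple stochastic games (see \cite{ZP,Fea26}). The sequential complexity of all three was open for decades, and treewidth was studied as a way to make progress. For simple stochastic games of bounded treewidth, Chatterjee {\em et al.} \cite{CMSS} obtained a running time of $n^{O(\log n)}$. In 2026, OpenAI gave a polynomial time algorithm for all graphs; we refer to the exposition by Fearnley \cite{Fea26}.

It is then natural to ask when these games have efficient {\em parallel} algorithms. On general graphs they do not, unless $\NC={\rm P}$. Games without coin tosses already include monotone circuits, and the one-player case is P-hard too \cite{PT}. For bounded treewidth, Fearnley and Schewe \cite{FS} placed parity games in $\NC^2$, and Ganardi \cite{Gan} improved this to LogCFL. Their methods use that a part of a parity game can be summarized in $O(\log n)$ bits, while the values of a stochastic game may need $\Theta(n)$ bits each. For simple stochastic games of bounded treewidth, and for mean payoff games of bounded treewidth with binary weights, we know of neither an NC algorithm nor a hardness result. We settle the question with the following two theorems.

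\begin{theorem}\label{main}
Fix $w$. Given a simple stochastic game $G$ of treewidth at most $w$ and $\eps=2^{-\ell}\leq 1$, numbers $x_k$ satisfying
\[ (1-\eps)\val(G)_k\leq x_k\leq(1+\eps)\val(G)_k \quad\mbox{for all positions } k \]
can be computed by logspace uniform circuits of size polynomial in $n/\eps$ and depth $O(\log^2(n/\eps))$. If $r=O(\log n)$, the exact values can be computed in $\NC^2$.
\end{theorem}

\begin{theorem}\label{hard}
The following problems are {\rm P}-hard under logspace reductions.
\begin{enumerate}
\item Deciding if two given positions have the same value in an acyclic simple stochastic game of pathwidth at most $5$ with no Min positions. For any fixed $\delta>0$, this remains hard when $r\leq n^\delta$ and the two values are either equal or more than $2^{-n^{\delta}}$ apart.
\item Deciding if a deterministic mean payoff game of pathwidth at most $4$, with weights written in binary, has positive value.
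\end{enumerate}
\end{theorem}

So at bounded treewidth, logarithmically many bits of the values can be found in parallel, while polynomially many cannot unless $\NC={\rm P}$.

Games of bounded pathwidth arise when a finite automaton interacts with a prover. Dwork and Stockmeyer \cite{DS92} introduced the class AM(2pfa) of languages having a public coin interactive proof system whose verifier is a two-way finite automaton, with no bound on the running time. The class contains non-regular languages. It is contained in P by linear programming \cite{Condon89}, and we know of no better upper bound. We obtain one, which holds even if a second, opposing prover is present.

\begin{corollary}\label{cor-am}
${\rm AM(2pfa)}\subseteq{\rm NL}$.
\end{corollary}

In contrast, Gezer and Say \cite{GS} showed that all of P can be verified once such a verifier may keep a constant number of its coin tosses private.

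Our analysis uses a convergence bound from the paper of Ibsen-Jensen and Miltersen \cite{IJM}. They measure the progress of a play in coin tosses only, and solve the deterministic parts of the game exactly. They show by an extremal argument that about $2^r$ tosses suffice, so that a rounding error of $2^{-O(r)}$ per toss is harmless. This does not directly give small tables for dynamic programming, as there are $2^{\Omega(r)}$ numbers of that precision. We store only the order of the values in a bag and the leading digits of the {\em gaps} between them. Rounding of this kind creates no error at the positions of the players. The relative error it creates at the coin toss positions is paid for once per position, however often the position is visited. Very small gaps cause an additional absolute error, which is paid for once per toss as in \cite{IJM}.

Several other ingredients have precedents. Gimbert and Horn \cite{GH} exploited that the deterministic part of a game depends only on the order of the values. The stability of Markov chains under relative perturbations of their transition probabilities underlies the lower bounds of \cite{DS90,DS92,CHPW}. Solan \cite{Solan} proved such stability for stochastic games, and Lemma \ref{lem-concave} below is a version of this principle for valuations. It was used with floating point strategies by Frederiksen and Miltersen \cite{FM}, and recently by Asadi and Chatterjee \cite{AC} to obtain succinct upper and lower certificates for concurrent games. These certificates describe the whole game at once. What we need is a certificate made of $O(\log n)$-bit pieces that are checked locally and agree with each other only approximately.

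\subsection{Organization of paper}
Section \ref{sec-alg} describes the algorithm and reduces its correctness to a bound on the error caused by rounding. Section \ref{sec-err} proves this bound. Theorem \ref{hard} is proved in Section \ref{sec-hard}. Section \ref{sec-aut} treats finite automata, and also shows that they cannot verify that a word is not a palindrome. In the Conclusions we extend the algorithm to mean payoff games with coin tosses.

\section{The algorithm}\label{sec-alg}

\subsection{Description of the algorithm}

We fix a position $s$ and approximate its value. All positions can then be treated in parallel.

A rooted tree decomposition is {\em prepared} if every bag contains $s$, GOAL and FAIL, and every non-terminal position $k$ has a designated {\em home bag} that contains $k$ and both its successors. For fixed $w$, Elberfeld, Jakoby and Tantau \cite{EJT} show that a rooted binary tree decomposition of width $O(w)$ and depth $O(\log n)$ can be computed in logarithmic space for any graph of treewidth at most $w$. To prepare it, we add to each bag the successors of its original members, as well as $s$ and the terminals. The bags containing a position still form a subtree, because the original subtree of a position meets that of each of its predecessors. The width remains $O(w)$.

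Let a prepared decomposition be given, with depth $d$ and at most $m$ positions in each bag. We set
\[ \gamma=\eps\, 2^{-r}/8 \qquad\mbox{and}\qquad t=2^{r+1}(r+\ell+4). \]
Let $\eta$ and $2^{-p}$ be the largest powers of two with
\[ \eta\leq\frac{\gamma}{(r+1)t} \qquad\mbox{and}\qquad 2^{-p}\leq\frac{\eps}{8r(2d+1)}, \]
and let $\rho=1+2^{-p}$. Let $\Gamma$ be the set of numbers in $[\eta,2]$ that have at most $p+1$ significant binary digits. Rounding a number in $[\eta,2]$ up to the nearest element of $\Gamma$ multiplies it by at most $\rho$.

\begin{definition}
Let $\lambda\geq1$. Two real vectors $u,u'$ are {\em $\lambda$-close on} a set $S$ of positions if, for all $i,j\in S$, the differences $u_i-u_j$ and $u'_i-u'_j$ are both zero or have a ratio in $[1/\lambda,\lambda]$.
\end{definition}

In particular, close vectors order $S$ in the same way, with the same ties.

\begin{definition}
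A {\em profile} of a bag $B$ is a non-negative vector $u$ indexed by $B$, such that $u_\FAIL=0$, $u_\GOAL\geq1$, and the difference between any two consecutive distinct entries of $u$ belongs to $\Gamma$. The profile is {\em admissible} if the following holds for every position $k$ whose home bag is $B$, where the successors $i,j$ of $k$ are named so that $u_i\geq u_j$.
\begin{itemize}
\item If $k$ is a Max position, then $u_k=u_i$. If $k$ is a Min position, then $u_k=u_j$.
\item If $k$ is a coin toss position, then $u_j\leq u_k\leq u_i$ and
\begin{equation}\label{eq-adm}
u_i-u_k\leq\rho\,(u_k-u_j)+2(r+1)\eta .
\end{equation}
\end{itemize}
A {\em certificate} assigns an admissible profile to each bag, such that the profiles of adjacent bags $B,B'$ are $\rho$-close on $B\cap B'$. Its {\em claim} is the entry at $s$ of the profile of the root.
\end{definition}

The algorithm, given in Figure \ref{fig-alg}, returns the least claim of any certificate.

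\begin{figure}[ht]
\begin{center}
\begin{function}[H]
Compute a prepared binary tree decomposition of depth $d=O(\log n)$\;
\For{$j=d,d-1,\ldots,0$}{
\For{{\rm all bags $B$ at depth $j$ and all admissible profiles $u$ of $B$, in parallel}}{
Mark $(B,u)$ if every child $B'$ of $B$ has a marked pair $(B',u')$ with $u'$ $\rho$-close to $u$ on $B\cap B'$\;
}}
\Return{{\rm the least $u_s$ over all marked pairs $(B,u)$ where $B$ is the root}}
\caption{ApproximateValue($G,s,\eps$)}
\end{function}
\end{center}
\vspace*{-0.5cm}
\caption{\label{fig-alg}Approximating the value of a position}
\end{figure}

For the complexity analysis, note that $2^p=O(rd/\eps)$ and $\log(1/\eta)=O(r+\ell)$, so $|\Gamma|=O(rd(r+\ell)/\eps)$. A profile is determined by an ordering of the bag with ties, and a list of gaps. The number of profiles of a bag is therefore at most
\begin{equation}\label{eq-count}
(m|\Gamma|)^m=\big(m\,r\,(d+1)/\eps\big)^{O(m)} .
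\end{equation}
For fixed $m$, a profile is thus described by $O(\log(n/\eps))$ bits. Testing admissibility or closeness takes a constant number of additions, multiplications and comparisons of integers of polynomial length, which can be done in space $O(\log(n/\eps))$. Hence the decomposition, all the tests and the final minimum are computed by circuits of polynomial size and depth $O(\log^2(n/\eps))$. The loop has $O(\log n)$ rounds. Each round evaluates conjunctions and disjunctions of polynomial fan-in and so has depth $O(\log(n/\eps))$. This gives the size and depth stated in Theorem \ref{main}.

\subsection{Proof of correctness of the algorithm}

We must show that some certificate has a claim not much above the value, and that none has a claim much below it. Both statements hold for any prepared decomposition, whatever its depth.

\begin{lemma}\label{lem-exists}
There is a certificate whose claim is at most $(1+\eps)\val(G)_s$.
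\end{lemma}
\begin{proof}
Let $v=\val(G)$. We first spread the values slightly. Let $v'_k=v_k+\eta N_k$, where $N_k$ is the number of distinct values smaller than $v_k$. By (V2), $N_k\leq r+1$. So $v'$ orders the positions as $v$ does, and whenever $v_i>v_j$ we have
\begin{equation}\label{eq-spread}
v_i-v_j+\eta\;\leq\; v'_i-v'_j\;\leq\; v_i-v_j+(r+1)\eta\;\leq\;2 .
\end{equation}
For each bag $B$, list the distinct entries of $v'$ on $B$ in increasing order, starting with $v'_\FAIL=0$, and round each gap up to $\Gamma$. This defines a vector $u$ on $B$ with $u_\FAIL=0$. Any difference of entries is a sum of gaps, so for $i,j\in B$ with $v_i\geq v_j$,
\begin{equation}\label{eq-round}
v'_i-v'_j\;\leq\; u_i-u_j\;\leq\;\rho\,(v'_i-v'_j).
\end{equation}
It follows that $u_\GOAL\geq1$, so $u$ is a profile, and that the profiles of any two bags are $\rho$-close on their intersection.

Since $u$ orders $B$ as $v$ does, (V1) gives all the conditions for admissibility except (\ref{eq-adm}). Let $k$ be a coin toss position with home bag $B$ and successors $i,j$, where $v_i\geq v_j$. Then $v_i-v_k=v_k-v_j$, so (\ref{eq-spread}) and (\ref{eq-round}) give
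\[ u_i-u_k\leq\rho\big(v_k-v_j+(r+1)\eta\big)\leq\rho\,(u_k-u_j)+2(r+1)\eta . \]
We thus have a certificate, and its claim is at most $\rho v'_s$. If $v_s=0$, then $v'_s=0$. Otherwise, (V3) gives $v'_s\leq v_s+\gamma\leq(1+\eps/8)v_s$. As $\rho\leq1+\eps/8$, the lemma follows.
\end{proof}

The other direction is proved in Section \ref{sec-err} in the following form.

\begin{lemma}\label{lem-sound}
If a certificate has claim $x$, then $\val(G)_s\leq(1+\eps/4)\,x+3\gamma$.
\end{lemma}

Assuming this, we finish the proof of Theorem \ref{main}. If $\val(G)_s>0$, then (V3) gives $3\gamma\leq\frac38\eps\,\val(G)_s$. So every claim $x$ satisfies
\begin{equation}\label{eq-lower}
x\;\geq\;\frac{1-3\eps/8}{1+\eps/4}\,\val(G)_s\;\geq\;(1-\eps)\val(G)_s .
\end{equation}
If $\val(G)_s=0$, then (\ref{eq-lower}) is trivial. Together with Lemma \ref{lem-exists}, this shows that the least claim has the required accuracy.

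For the last part of the theorem, recall that every value is a fraction with denominator at most $4^r$ (this is Condon's bound \cite{Condon92}, in the sharper form quoted in \cite[Section 2.2]{IJM}). Two distinct such fractions differ by at least $16^{-r}$. So with $\eps=2^{-4r-2}$, the value is the only such fraction within distance $\eps$ of the output. When $r=O(\log n)$, both $1/\eps$ and the number of candidate fractions are polynomial in $n$, and all candidates can be tried in parallel.

\section{Bounds on the rounding error}\label{sec-err}

The profiles in a certificate may give different numbers to the same position. We first combine them into a single vector, and then turn this vector into an upper bound on the values. Both steps apply increasing piecewise linear functions to the entries. Such functions preserve maxima and minima, so only the coin toss positions will need attention.

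\subsection{Gluing the profiles together}

\begin{lemma}\label{lem-glue}
Let a certificate be given, with profile $u^B$ at bag $B$. There is a vector $z$, indexed by all positions, that equals the profile of the root on the root and is $\rho^d$-close to $u^B$ on $B$ for every bag $B$.
\end{lemma}
\begin{proof}
We define $z$ from the root downwards, so that $z$ is $\rho^j$-close to $u^B$ on each bag $B$ at depth $j$. On the root, we let $z$ be its profile.

Let $B'$ be a child of a bag $B$ at depth $j$ that has been treated, and let $S=B\cap B'$. Since the bags containing a position form a subtree, $z$ has not yet been defined at any position of $B'\setminus S$. On $S$, the vector $z$ is $\rho^j$-close to $u^B$, and $u^B$ is $\rho$-close to $u^{B'}$. Hence $z$ is $\rho^{j+1}$-close to $u^{B'}$ on $S$.

Let $g$ be the piecewise linear function interpolating the points $(u^{B'}_i,z_i)$, $i\in S$, extended with slope $1$ beyond the extreme points. It is well defined, as $z$ and $u^{B'}$ have the same ties on $S$, and all its slopes lie in $[\rho^{-j-1},\rho^{j+1}]$. For $i\in B'\setminus S$ we put $z_i=g(u^{B'}_i)$. This identity then holds on all of $B'$, so $z$ is $\rho^{j+1}$-close to $u^{B'}$ on $B'$.
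\end{proof}

\subsection{Charging the error to the coin tosses}

Following \cite{IJM}, let $G^t$ be the variant of $G$ in which at most $t$ coins may be tossed: if the pebble arrives at a coin toss position after that, Max loses. Moves of the players are not counted. By identifying the game in which $\val(G^t)$ converges most slowly, Ibsen-Jensen and Miltersen prove the following.

\begin{theorem}[{\cite[Theorem 12 and Lemma 13]{IJM}}]\label{thm-ijm}
Let $G$ have $r$ coin toss positions and let $\gamma>0$. If $t\geq2^{r+1}\ln(2/\gamma)$, then $\val(G)_k-\val(G^t)_k\leq\gamma$ for every position $k$.
\end{theorem}

Our parameters $t$ and $\gamma$ satisfy this condition, since $2/\gamma=2^{r+\ell+4}$.

\begin{definition}
Let $\mu\geq1$ and $\xi\geq0$. A non-negative vector $z$ with $z_\GOAL\geq1$ is a {\em $(\mu,\xi)$-solution} if the following holds for every non-terminal position $k$, whose successors $i,j$ are named so that $z_i\geq z_j$. If $k$ is a Max position, then $z_k=z_i$. If $k$ is a Min position, then $z_k=z_j$. If $k$ is a coin toss position, then $z_j\leq z_k\leq z_i$ and
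\[ z_i-z_k\leq\mu\,\big(z_k-z_j+2\xi\big). \]
\end{definition}

The next lemma shows that the absolute error $\xi$ is paid once for each coin toss.

\begin{lemma}\label{lem-tosses}
If $z$ is a $(1,\xi)$-solution, then $\val(G^t)_s\leq z_s+t\xi$.
\end{lemma}
\begin{proof}
Let Min always move to a successor with the smaller entry in $z$, and let Max play arbitrarily. Consider the entry of $z$ at the current position. No move of a player increases it, and a coin toss increases its expectation by $(z_i+z_j)/2-z_k\leq\xi$. There are at most $t$ tosses. So after any number of moves, with the pebble left in place once play has ended, the expected entry is at most $z_s+t\xi$. Since $z\geq0$ and $z_\GOAL\geq1$, this expectation is at least the probability that GOAL has been reached by then.
\end{proof}

Paying for the relative error $\mu$ in the same way would be far too expensive, because $t$ is exponential in $r$. It can instead be paid once for each coin toss {\em position}.

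\begin{lemma}\label{lem-concave}
If $z$ is a $(\mu,\xi)$-solution, then there is a $(1,\mu^r\xi)$-solution $z'$ with $z'\leq\mu^rz$.
\end{lemma}
\begin{proof}
Let $q_1<\cdots<q_e$ be the distinct entries of $z$ at coin toss positions, so $e\leq r$. Put $q_0=-\infty$ and $q_{e+1}=\infty$. Let $h$ be the continuous function with $h(0)=0$ that has slope $\mu^{e-f}$ between $q_f$ and $q_{f+1}$, for $f=0,\ldots,e$. Then $h$ is increasing and concave, and $x\leq h(x)\leq\mu^rx$ for $x\geq0$.

Let $z'_k=h(z_k)$. We have $0\leq z'\leq\mu^rz$ and $z'_\GOAL\geq1$, and $z'$ orders the positions as $z$ does. It remains to check the inequality at a coin toss position $k$ with successors $i,j$, where $z_j\leq z_k\leq z_i$. Let $\sigma$ be the slope of $h$ immediately to the right of $z_k$. The slope immediately to the left is $\mu\sigma$, which is at most $\mu^r$. Using concavity in the first and last step,
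\[ z'_i-z'_k\;\leq\;\sigma(z_i-z_k)\;\leq\;\mu\sigma(z_k-z_j)+2\mu\sigma\xi\;\leq\;z'_k-z'_j+2\mu^r\xi . \]
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem-sound} }
Let $z$ be the vector given by Lemma \ref{lem-glue}. Then $z_s=x$, $z_\FAIL=0$ and $z_\GOAL\geq1$. On each bag, $z$ orders the positions as the profile does. Since every bag contains FAIL, we get $z\geq0$. Looking at home bags, we see that $z$ satisfies the conditions of a solution at Max and Min positions, and that $z_j\leq z_k\leq z_i$ at each coin toss position $k$ with successors $i,j$. If $u$ is the profile of the home bag of such a position, then (\ref{eq-adm}) gives
\[ z_i-z_k\;\leq\;\rho^d(u_i-u_k)\;\leq\;\rho^{2d+1}(z_k-z_j)+2\rho^d(r+1)\eta . \]
As $(r+1)\eta\leq\gamma/t$, the vector $z$ is a $(\mu,\gamma/t)$-solution with $\mu=\rho^{2d+1}$. By the choice of $p$, we have $\mu^r\leq\exp(\eps/8)\leq1+\eps/4$. Lemmas \ref{lem-concave} and \ref{lem-tosses} now give $\val(G^t)_s\leq\mu^r(x+\gamma)$, and by Theorem \ref{thm-ijm},
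\[ \val(G)_s\;\leq\;(1+\eps/4)(x+\gamma)+\gamma\;\leq\;(1+\eps/4)\,x+3\gamma . \]
\qed

\section{Hardness of exact solution}\label{sec-hard}

Both parts of Theorem \ref{hard} follow from the hardness of a problem about folding a line. The proof packs a circuit into the digits of an integer, in the spirit of the work of Karloff and Ruzzo \cite{KR} on the iterated mod problem.

\begin{lemma}\label{lem-fold}
Given non-negative integers $x_0,c_1,\ldots,c_L$ in binary, let $x_j=|x_{j-1}-c_j|$ for $j=1,\ldots,L$. Deciding if $x_L=0$ is {\rm P}-hard under logspace reductions.
\end{lemma}
\begin{proof}
We reduce from the evaluation of NAND circuits, which is P-complete \cite{GHR}. Let the gates be $1,\ldots,g$, each being a constant or the NAND of two earlier gates, and let $g$ be the output. Let $\sigma_j$ be $1$ if gate $j$ is true and $-1$ if it is false. Let $A_{ij}$ be the number of wires from gate $i$ to gate $j$. Put $\beta_j=\sigma_j$ for a constant gate and $\beta_j=1$ for a NAND gate. For $j\leq g$, the number
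\[ D_j=\beta_j-\sum_{i<j}A_{ij}\sigma_i \]
then belongs to $\{-1,1,3\}$ and has sign $\sigma_j$. We add an index $g+1$ with $\beta_{g+1}=1$ and a single wire from $g$, so that $D_{g+1}=1-\sigma_g$. With $K_j=8^{g+1-j}$, define
\[ y_j=\sum_{l=j}^{g+1}\Big(\beta_l-\sum_{i<j}A_{il}\sigma_i\Big)K_l \qquad (j=1,\ldots,g+1). \]
Every coefficient in this sum has absolute value at most $3$, and the coefficient of $K_j$ is $D_j$. Hence, for $j\leq g$, the sign of $y_j$ is $\sigma_j$, and $|y_{j+1}|<K_j$.

The instance has $L=2g$ and
\[ x_0=\Big|\sum_l\beta_lK_l\Big|=|y_1|,\qquad c_{2j-1}=2K_j+\sum_{l>j}A_{jl}K_l,\qquad c_{2j}=K_j . \]
It can be computed in logarithmic space. We show by induction that $x_{2j}=|y_{j+1}|$. If $x_{2j-2}=|y_j|=\sigma_jy_j$, then
\[ x_{2j-1}=|y_j-\sigma_jc_{2j-1}|=|(D_j-2\sigma_j)K_j+y_{j+1}| . \]
Here $D_j-2\sigma_j=\pm1$ and $|y_{j+1}|<K_j$, so $x_{2j-1}=K_j\pm y_{j+1}$ and $x_{2j}=|y_{j+1}|$. Thus $x_L=1-\sigma_g$, which is zero exactly when the output is true.
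\end{proof}

\noindent{\bf Proof of Theorem \ref{hard} }
Let $x_0,c_1,\ldots,c_L$ be given.

{\em Part 1.} Any dyadic number in $[0,1)$ is the value of the first position on a path of coin toss positions. The $i$'th position on the path has one arc to GOAL or FAIL, according as the $i$'th binary digit is $1$ or $0$. Its other arc leads to the next position, or to FAIL at the end of the path. We call such a path a {\em constant}.

We represent $x_j$ as a difference of two values, a device also used for finite horizon problems by Balaji {\em et al.} \cite{Bal}. Let $M$ be a power of two exceeding all the given integers. Let $P_0$ be the first position of the constant $x_0/M$, and let $N_0=\FAIL$. For $j=1,\ldots,L$, we add
\begin{itemize}
\item a coin toss position $e_j$, whose successors are $N_{j-1}$ and a new constant $c_j4^{-(j-1)}/M$,
\item a coin toss position $f_j$, whose successors are $P_{j-1}$ and FAIL,
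\item a Max position $P_j$ and a coin toss position $N_j$, both with successors $e_j$ and $f_j$.
\end{itemize}
Writing $v$ for the value vector, we have
\[ v_{P_j}-v_{N_j}=\tfrac12\,|v_{f_j}-v_{e_j}|=\tfrac14\,\big|v_{P_{j-1}}-v_{N_{j-1}}-c_j4^{-(j-1)}/M\big| . \]
By induction, this equals $x_j4^{-j}/M$. So the values of $P_L$ and $N_L$ are equal if $x_L=0$, and otherwise differ by at least $4^{-L}/M$.

The game is acyclic and has no Min positions. For a path decomposition, begin with bags consisting of two consecutive positions of the first constant, ending at $P_0$. For each $j$, continue with $\{P_{j-1},N_{j-1},e_j,f_j\}$, then bags consisting of $e_j,f_j$ and two consecutive positions of the new constant, and then $\{e_j,f_j,P_j,N_j\}$. Adding the terminals to all bags gives width at most $5$. Finally, adding polynomially many Max positions with both arcs to FAIL ensures $r\leq n^\delta$ and $4^{-L}/M>2^{-n^\delta}$.

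{\em Part 2.} In a deterministic mean payoff game, the players move the pebble forever, and Max receives the long run average of the weights of the arcs traversed. For $j=1,\ldots,L$, take a Max position $a_j$ and a Min position $b_j$, both with arcs of weight $0$ to two positions $e_j$ and $f_j$. The only arc from $e_j$ leads to $a_{j-1}$ and has weight $-c_j$. The only arc from $f_j$ leads to $b_{j-1}$ and has weight $c_j$. The only arcs from $a_0$ and $b_0$ lead to $a_L$, with weights $x_0$ and $-x_0$, respectively.

Consider the finite game that ends on the next arrival at $a_L$ and pays the total weight. By induction on $j$, its value is $x_j$ from $a_j$ and $-x_j$ from $b_j$. Every play from $a_L$ returns after exactly $2L+1$ moves, so the mean payoff value of $a_L$ is $x_L/(2L+1)$. The bags $\{a_{j-1},b_{j-1},e_j,f_j,a_L\}$ and $\{e_j,f_j,a_j,b_j,a_L\}$ form a path decomposition of width at most $4$.
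\qed

\section{Finite state verifiers}\label{sec-aut}

A {\em game automaton} has a finite set of states and a two-way read-only head on an input word between two endmarkers. Apart from an accepting and a rejecting halting state, each state is a Max, Min or coin toss state. For each such state and scanned symbol there are two moves. A move specifies a new state and shifts the head by at most one cell, never off the tape.

On input $x$, the configurations form a simple stochastic game $G_x$, where the accepting configurations are identified with GOAL and the rejecting ones with FAIL. Let $s$ be the initial configuration. The automaton {\em recognizes} a language $\mathcal L$ if there are constants $\alpha<\beta$ in $[0,1]$ such that $\val(G_x)_s\geq\beta$ for $x\in\mathcal L$ and $\val(G_x)_s\leq\alpha$ for $x\notin\mathcal L$. There is no restriction on the running time. A public coin verifier in the sense of \cite{DS92}, tossing fair coins, is a game automaton with no Min states, where Max is the prover. So the first part of the next theorem contains Corollary \ref{cor-am}.

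\begin{theorem}
Every language recognized by a game automaton is in {\rm NL}. No game automaton recognizes the set of non-palindromes over $\{0,1\}$.
\end{theorem}
\begin{proof}
Number the cells $0,\ldots,|x|+1$. Let the bag $B_j$ consist of $s$, the terminals, and all configurations whose head is within distance one of cell $j$. We make $B_j$ the home bag of the configurations whose head is at cell $j$, and we make $B_0$ the root. This is a prepared path decomposition of constant width and depth $|x|+1$.

Fix $\eps$ and a rational $\theta$ with $(1+\eps)\alpha<\theta<(1-\eps)\beta$. By Lemma \ref{lem-exists} and inequality (\ref{eq-lower}), $x\notin\mathcal L$ if and only if $G_x$ has a certificate with claim at most $\theta$. By (\ref{eq-count}), each bag has polynomially many profiles. A nondeterministic machine can therefore guess and check a certificate from left to right in logarithmic space, holding two profiles at a time. So the complement of $\mathcal L$ is in NL, and so is $\mathcal L$, by closure under complement \cite{Imm,Sze}.

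Now suppose that $\mathcal L$ is the set of non-palindromes. For each $y\in\{0,1\}^N$, fix a certificate with claim at most $\theta$ for the input $yy^R$, where $y^R$ is the reversal of $y$. The bags and the parameters of the construction depend only on $N$. For large $N$, the bag $B_N$ has fewer than $2^N$ profiles, so two distinct words $y_1,y_2$ have the same profile there. Take the profiles of $B_0,\ldots,B_N$ from the certificate for $y_1$, and the rest from the certificate for $y_2$. Admissibility at $B_j$ depends on the input only through its length and the symbol in cell $j$. So this is a certificate with claim at most $\theta$ for $y_1y_2^R$. But this word is not a palindrome, a contradiction.
\end{proof}

Dwork and Stockmeyer \cite{DS92} proved that the palindromes themselves are not in AM(2pfa). Their argument, like that of Condon {\em et al.} \cite{CHPW}, splices successful strategies of the prover, and so applies to accepted inputs. The argument above splices upper bounds on the value, and so applies to rejected ones.

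\section{Conclusions}

We have shown that simple stochastic games of bounded treewidth can be approximated efficiently in parallel, and that solving them exactly is P-hard. Like the running time in \cite{IJM}, the number of profiles is governed by the number of coin toss positions: with a balanced decomposition, it depends on $n$ only through $\log n$.

The algorithm also applies to mean payoff games with coin tosses. Such a game has no terminals and has a reward in $[0,1]$ on each arc. At bounded treewidth, its values can be approximated within an additive error $\eps$ with the resources of Theorem \ref{main}. This follows from three observations.
\begin{enumerate}
\item Round the rewards to dyadic numbers in $[0,1)$, with error at most $\eps/4$, and let $\lambda$ be the largest power of two that is at most $\eps/(8n2^r)$. Replace each arc by a path of coin toss positions that continues to the head of the arc with probability $1-\lambda$, and otherwise enters a constant equal to the reward. This gives a simple stochastic game of polynomial size and bounded treewidth.
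\item Fix positional strategies. Let $P$ be the resulting transition matrix of the mean payoff game, $c$ the vector of expected one-step rewards, and $g$ the vector of long run averages. Choose one position in each recurrent class. From anywhere, a chosen position is reached within $n$ moves with probability at least $2^{-r}$, and hence in expected time at most $n2^r$. So the bias vector $b$ that vanishes at the chosen positions satisfies $c=g+b-Pb$ and $\|b\|_\infty\leq n2^r$. As $Pg=g$, the probabilities of reaching GOAL in the new game are
\[ \sum_{i\geq0}\lambda(1-\lambda)^iP^ic\;=\;g+\lambda\Big(b-\sum_{i\geq1}\lambda(1-\lambda)^{i-1}P^ib\Big), \]
which is within $2\lambda n2^r\leq\eps/4$ of $g$.
\item Both games have optimal positional strategies \cite{LL}, so their values differ by at most $\eps/2$, including the rounding of the rewards. We then apply Theorem \ref{main} with error $\eps/2$.
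\end{enumerate}
By Theorem \ref{hard}, exact solution is P-hard for these games as well, even without coin tosses.

Our results separate the cases in NC from the P-hard ones, but they do not locate the former within NC. In particular, we do not know if AM(2pfa) contains an NL-complete language or is contained in deterministic logarithmic space.

\end{document}
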